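\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent{\sf Proof.}}{\hfill $\boxtimes$\medskip}
\newcommand{\E}{\mathbb{E}}

\title{Hiding the Topology of a Network from Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article asks when agents who know only their own neighbors can communicate and compute without revealing the rest of the network to a coalition of $t$ agents, with no cryptographic assumption or trusted setup. Connectivity was known to suffice only for $t=1$. We prove that $2t$-connectivity suffices for every $t$, with perfect privacy for summation and broadcast. If an arbitrarily small leakage is allowed, then the exact connectivity threshold among graphs of minimum degree at least $2t-1$ is $t+1$. The protocols are built from network flows.
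\end{abstract}

\section{Introduction}\label{introduction}

Suppose that each agent in a network holds one bit and knows the names of its own neighbors, but not the other edges. An agent $r$ is to learn the sum of the bits modulo 2. Under the simplest protocol, $\mathcal P_1$, every agent passes everything it hears to all of its neighbors. This protocol reveals the bits. It also reveals something about the network, because the round in which an agent first hears a bit is its distance from the owner of that bit.

Protocol $\mathcal P_2$ protects the bits. The two ends of each edge agree on a random bit, and both add it to their inputs. These random bits form a flow that moves value between agents without changing the total. The masked inputs are then added up along a spanning tree. A coalition that does not disconnect the network learns at most the sum of the other inputs~\cite{chaum}. However, the agents must be given the tree, and the tree tells each of them in which direction $r$ lies.

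Under protocol $\mathcal P_3$, each agent privately {\em guesses} the whole network and acts as in $\mathcal P_2$ for the network it guessed. The masks can be arranged so that $r$ obtains the sum if all guesses are right and a random bit otherwise. The result has a small bias, which is the same for all networks and is amplified by repetition. On a 2-connected network, no single agent learns anything about the topology. But if $r$ colludes with one more agent, then the two can compare the results with the messages seen by that agent and find the right guess.

We study protocols that hide the topology from every coalition of at most $t$ agents. The members of the coalition follow the protocol, share all that they see, and have unlimited computing power.

Moran, Orlov, and Richelson~\cite{mor} formalized topology-hiding computation. Akavia, LaVigne, and Moran~\cite{alm} achieved it on all graphs under number-theoretic assumptions, and Ball, Bienstock, Kohl, and Meyer~\cite{bbkm} did so from a form of secure two-party computation.

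Ball, Boyle, Cohen, Malkin, and Moran~\cite{bbcmm} asked whether the topology can be hidden with no assumptions. They showed that for $t=1$ this is possible on cycles, while on paths it implies key agreement. The work closest to ours is by Ball, Boyle, Cohen, Kohl, Malkin, Meyer, and Moran~\cite{minimal}, who obtained unconditional topology-hiding broadcast for $t=1$ on all 2-connected graphs. Banoun, Boyle, and Cohen~\cite{wheels} gave the first unconditional protocol for $t>1$ on a non-degenerate class, the friendship graphs, which consist of triangles with one common vertex. In 2026 they described the case of several corruptions without oblivious transfer as unresolved, and treated graphs of diameter two assuming key agreement~\cite{diameter}. To our knowledge, it has remained open whether any fixed amount of connectivity suffices even for $t=2$.

This article answers the question for every $t$. We prove the following about summation, and hence about broadcast.
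\begin{enumerate}
\item On the class of all $2t$-connected graphs with $n$ vertices, the topology can be hidden {\em perfectly}. Error $2^{-\kappa}$ takes $n+1$ rounds and $\kappa\, 2^{n^{t+O(1)}}$ bits (Theorem~\ref{perfect}).
\item On the larger class of all $(t+1)$-connected graphs of minimum degree at least $2t-1$, it can be hidden up to any statistical distance $\delta>0$. For fixed $n$, the cost is polynomial in $1/\delta$ (Theorem~\ref{statistical}).
\item Connectivity $t$ does not suffice, however large the minimum degree is (Theorem~\ref{necessity}).
\end{enumerate}
For $t=2$ the degree condition holds automatically, so the threshold is exactly 3-connectivity. When $n>2t$, the positive results extend from sums to arbitrary functions (Corollary~\ref{general}). These are feasibility results: the cost is at least exponential in $n$, and the set of vertices is public.

The main idea comes from the work of Naumov and Tao~\cite{nt} on the epistemic logic of networks. In their completeness proof, conservation of flow at the vertices enforces a global condition. An observer who does not separate the network cannot tell where the flow goes, because it could be rerouted around a cycle. They impose many conditions at once by laying many flows over the same graph. Their network is known to everyone. We use a counting form of their rerouting argument: the number of ways to route a flow through a connected graph depends only on its numbers of vertices and edges. We place such flows in the Fourier expansion of a protocol, where no agent ever has to find a route.

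Section~\ref{graph section} contains the counting lemma, and Section~\ref{model section} defines privacy. Section~\ref{scheme section} reduces the design of protocols to the design of local weights. Section~\ref{examples section} gives two examples of such weights, both needed later. Section~\ref{necessity section} proves the negative result and Section~\ref{sufficiency section} the positive ones. Section~\ref{conclusion section} lists what remains open.

\section{Graph Theory Preliminaries}\label{graph section}

A network is a simple undirected graph $G$ on the set $V=\{1,\dots,n\}$. The set of neighbors of $u$ is $N_G(u)$, or just $N(u)$. We write $G[S]$ for the subgraph induced by $S$ and $G-S$ for $G[V\setminus S]$. Graph $G$ is {\em $k$-connected} if $n>k$ and $G-S$ is connected whenever $|S|<k$. Every vertex of such a graph has degree at least $k$.

\begin{definition}
For $T\subseteq V$, let $G\sim_T G'$ mean that $N_G(u)=N_{G'}(u)$ for each $u\in T$.
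\end{definition}

Bits and bit strings are added modulo 2. The expression $[P]$ is 1 if statement $P$ is true and 0 otherwise. The following elementary lemma is the only property of flows that we need.

\begin{lemma}\label{flow}
Consider a connected graph with vertex set $U$, and a string $d_u\in\{0,1\}^\ell$ for each $u\in U$. Assign to each edge $e$ an independent uniformly random string $\varphi(e)\in\{0,1\}^\ell$. Then
$$
\Pr\Big[\sum_{e\ni u}\varphi(e)=d_u\mbox{ for all }u\in U\Big]=2^{-\ell(|U|-1)}\Big[\sum_{u\in U}d_u=0\Big].
$$
\end{lemma}
\begin{proof}
Adding all the equations gives $\sum_u d_u=0$. Suppose that this condition holds. Take a rooted spanning tree and fix $\varphi$ outside of it. Going from the leaves to the root, the equations at the non-root vertices determine $\varphi$ on the $|U|-1$ edges of the tree. The equation at the root is the sum of the others.
\end{proof}

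\section{Protocols and Privacy}\label{model section}

Fix $t\ge1$ and a {\em receiver} $r\in V$. Each vertex $u$ has an input bit $x_u$, and $x(S)$ denotes $\sum_{u\in S}x_u$. A {\em protocol} gives each vertex $u$ a randomized program that depends on $n$, $t$, $r$, $u$, $N(u)$, and $x_u$. The programs use independent coins and run for a fixed number of synchronous rounds. In each round, adjacent vertices privately exchange strings of lengths fixed in advance. A program is defined for all possible incoming strings. At the end, $r$ outputs a bit.

The {\em view} of a coalition $T$ consists of the neighborhoods, inputs, and coins of its members and all messages on the edges incident to them. Throughout, $H$ denotes the set $V\setminus T$ of {\em honest} vertices. The distance between distributions is the total variation distance.

\begin{definition}\label{privacy}
A summation protocol has error $\eta$ and leakage $\delta$ against $t$ corruptions on a class $\mathcal G$ of graphs if
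\begin{enumerate}
\item for each $G\in\mathcal G$ and each $x$, the output is $x(V)$ with probability at least $1-\eta$;
\item for each $T$ with $|T|\le t$, the views of $T$ on $(G,x)$ and on $(G',x')$ are at distance at most $\delta$ whenever $G,G'\in\mathcal G$, $G\sim_T G'$, inputs $x$ and $x'$ agree on $T$, and, in case $r\in T$, also $x(V)=x'(V)$.
\end{enumerate}
\end{definition}

This gives the usual simulation-based security against a static semi-honest adversary. The simulator runs the protocol on any graph and inputs consistent with what $T$ is entitled to know.

The probability of a transcript is a product $\prod_u P_u$, where $P_u$ is the probability that the program of $u$ sends its messages in the transcript when it is given the incoming ones. Conditioned on the transcript, the coins of different vertices are independent, and the distribution of the coins of $u$ is determined by the rest of the view of $u$. Hence, we may omit any coins from a view without changing distances.

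\section{Weight Schemes}\label{scheme section}

Let $K=V\setminus\{r\}$. A {\em wire} is a triple $(u,v,k)$, where $u,v\in K$ are distinct and $1\le k\le n-1$. We say that it {\em leaves} $u$ and {\em enters} $v$ in round $k$.

Suppose that each pair $uv$ of vertices in $K$ has a finite set $\Lambda_{uv}$ of {\em labels}. A {\em marking} of a set of edges of $G[K]$ selects, for each of these edges, one label and a set of wires between its two ends. A {\em marking at $u$} is a marking of the edges of $G[K]$ incident to $u$. We denote its set of wires by $W_u$.

Informally, a marking names a parity of messages that $u$ will try to influence. Vertex $u$ can do so only if it sends the last of these messages itself.

\begin{definition}
A marking at $u$ is drained if either $u\in N(r)$, or $W_u$ contains a wire that leaves $u$ strictly later than every wire of $W_u$ that enters $u$.
\end{definition}

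\begin{definition}\label{scheme}
A scheme consists of the sets $\Lambda_{uv}$ and of rational weights $w_u(\lambda)$ for the markings $\lambda$ at vertices $u\in K$. Weight $w_u(\lambda)$ depends only on $u$, $N(u)$, and $\lambda$, and it is zero unless $\lambda$ is drained. For $H\subseteq K$ and a marking $\beta$ of the edges between $H$ and $K\setminus H$, let
$$
\Omega_{G,H}(\beta)=\sum_{\lambda}\ \prod_{u\in H}w_u\big((\lambda\cup\beta)|_u\big),
$$
where $\lambda$ ranges over the markings of the edges of $G[H]$, and $|_u$ is restriction to the edges at $u$.
\end{definition}

Weights may be negative. By $B\ge1$ we denote an integer upper bound on $\sum_\lambda|w_u(\lambda)|$ over all $u$ and $N(u)$.

\begin{definition}
A scheme is normalized on class $\mathcal G$ if $\Omega_{G,K}=1$ for all $G\in\mathcal G$. It is $t$-blind on $\mathcal G$ if $\Omega_{G,V\setminus T}=\Omega_{G',V\setminus T}$ whenever $G,G'\in\mathcal G$, $G\sim_TG'$, $r\in T$, and $|T|\le t$.
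\end{definition}

A scheme and a rational number $0<\varepsilon\le 1/(2B)$ define a {\em canonical protocol}. Identify the labels of each pair with distinct {\em nonempty} subsets of $\{1,\dots,m\}$, for a sufficiently large $m$. The following bits are sent.
\begin{itemize}
\item In round 0, the smaller end of each edge of $G[K]$ sends $m$ bits to the larger end.
\item In round $k$, where $1\le k\le n-1$, one bit is sent along each wire $(u,v,k)$ such that $uv$ is an edge.
\item In round $n$, each neighbor of $r$ sends one {\em exit bit} to $r$.
\end{itemize}
The {\em result} $y$ is the sum of $x_r$ and all exit bits. A marking $\lambda$ at $u$ {\em names} the round-0 bits listed in its labels, the bits on its wires, and the exit bit of $u$ if there is one. Let $\chi_{u,\lambda}$ be $-1$ raised to the sum of the named bits. Let $o_u$ be the number of bits sent by $u$. The programs of the canonical protocol are those given by the next lemma.

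\begin{lemma}\label{program}
Each $u\in K$ has a program for which
\begin{equation}\label{Pu}
P_u=2^{-o_u}\Big(1+\varepsilon(-1)^{x_u}\sum_\lambda w_u(\lambda)\chi_{u,\lambda}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side is positive by the choice of $\varepsilon$. Let $P^{(j)}$ be its sum over all values of the bits sent by $u$ after round $j$. This sum eliminates each marking that names such a bit. Every drained marking names an outgoing bit that is later than all incoming bits it names. Thus $P^{(-1)}=1$, and $P^{(j)}$ depends only on the bits sent up to round $j$ and the bits received before round $j$. Let $u$ choose its bits in round $j$ with probability $P^{(j)}/P^{(j-1)}$. The product of these probabilities is~(\ref{Pu}).
\end{proof}

The {\em record} of a coalition $T$ consists of the bits on its edges together with $y$. We compare it with a {\em reference distribution} $Q$. Under $Q$, the members of $T$ follow the protocol, all bits that they receive from $H$ are fresh uniform bits, and so is $y$ if $r\notin T$. Distribution $Q$ depends only on the inputs and neighborhoods of $T$.

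\begin{lemma}\label{density}
If $G$ is $(t+1)$-connected and $|T|\le t$, then the record has density $1+(-1)^{x(H)}g$ with respect to $Q$, where function $g$ does not depend on the inputs and
\begin{enumerate}
\item $|g|\le(\varepsilon B)^{|H\setminus\{r\}|}$;
\item if $r\notin T$, then $g$ changes sign when $y$ is flipped;
\item if $r\in T$, then $g=\varepsilon^{|H|}\sum_\beta\Omega_{G,H}(\beta)\chi_\beta$, where $\chi_\beta$ is $-1$ raised to the sum of the exit bits of $H$ and the label and wire bits selected by $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r\in H$, then the equation defining $y$ contributes the factor $\frac12(1+(-1)^{x_r}\chi_r)$, where $\chi_r$ is $-1$ raised to the sum of $y$ and all exit bits. This factor has the form~(\ref{Pu}) with a single marking of coefficient 1, which names these bits.

In either case, the density is the product over $u\in H$ of the expressions in parentheses in~(\ref{Pu}), averaged over the bits on the edges of $G[H]$. Expand this product. In each term, a vertex either contributes 1, and then we call it {\em idle}, or contributes a marking. A term survives the averaging if and only if the two ends of every edge of $G[H]$ name the same bits on this edge.

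A vertex that is not idle names at least one bit on each of its edges. Since $G[H]$ is connected, in a surviving term either all vertices are idle or none is. The first kind of term gives 1. In a term of the second kind, the markings agree on the edges of $G[H]$, and the input signs multiply to $(-1)^{x(H)}$. Summing these terms gives $g$. Statements 1 and 3 follow, and statement 2 holds because each such term contains $\chi_r$.
\end{proof}

For a normalized scheme, statement 3 with $T=\{r\}$ gives
\begin{equation}\label{bias}
\E\,(-1)^{y+x(V)}=\gamma,\qquad\mbox{where }\gamma=\varepsilon^{n-1}.
\end{equation}

\begin{lemma}\label{blind}
Suppose that a scheme is normalized and $t$-blind on a class of $(t+1)$-connected graphs. Then for each integer $\kappa\ge1$ this class has a summation protocol with leakage $0$ and error $2^{-\kappa}$ against $t$ corruptions. It takes $n+1$ rounds and $O(\kappa(2B)^{2n}n^2(m+n))$ bits.
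\end{lemma}
\begin{proof}
Let $\varepsilon=1/(2B)$. Run $2\kappa/\gamma^2$ independent copies of the canonical protocol in parallel, and output the majority of the results. By~(\ref{bias}) and Hoeffding's inequality, the error is at most $e^{-\kappa}$.

If $r\notin T$, then $y$ is not in the view. By statement 2 of Lemma~\ref{density}, the view in each copy is distributed as under $Q$. If $r\in T$, then the two instances in Definition~\ref{privacy} have the same $x(H)$. By statement 3 and blindness, they also have the same $g$.
\end{proof}

\section{Examples}\label{examples section}

The first example is a form of protocol $\mathcal P_3$. For each connected graph $\widehat G$ on $V$, fix a breadth-first tree rooted at $r$. The {\em schedule} of $\widehat G$ consists of the wires $(v,v',n-j)$, where $v$ has depth $j\ge2$ and parent $v'$.

In the {\em guessing scheme}, the labels are the connected graphs on $V$. A marking at $u$ has weight 1 if all its labels are the same graph $\widehat G$, $N_{\widehat G}(u)=N(u)$, and $W_u$ is the set of wires of the schedule of $\widehat G$ that have an end at $u$. Other markings have weight 0.

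\begin{example}\label{guessing}
The guessing scheme is normalized on the class of 2-connected graphs.
\end{example}
\begin{proof}
A vertex of depth 1 is adjacent to $r$. A vertex of depth $j\ge2$ has a wire leaving in round $n-j$, and its other wires enter in round $n-j-1$. So the markings of weight 1 are drained. Since $G[K]$ is connected, a nonzero term of $\Omega_{G,K}$ has one label $\widehat G$ on all edges. Then $\widehat G$ and $G$ have the same neighborhoods at all vertices of $K$. Hence $\widehat G=G$, and there is exactly one such term.
\end{proof}

Every normalized scheme is 1-blind. Thus, for a public vertex set, Example~\ref{guessing} recovers the feasibility result of~\cite{minimal}.

In the {\em dense scheme}, the labels are the sets $A\subseteq K$ with $|A|\ge(n-1)/2$. A marking at $u$ has weight 1 if
\begin{itemize}
\item all its labels are the same set $A$;
\item $u\in A$ if and only if $u\in N(r)$; and
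\item $W_u$ consists of all wires $(v,v',1)$ along the edges at $u$ with $v\notin A$ and $v'\in A$.
\end{itemize}
Other markings have weight 0.

\begin{example}\label{dense}
The dense scheme is normalized and $t$-blind on the class of $(t+1)$-connected graphs of minimum degree at least $(n-1)/2$.
\end{example}
\begin{proof}
Consider a marking of weight 1 at $u\notin N(r)$. Sets $A$ and $N(u)$ lie in $K\setminus\{u\}$, which has $n-2$ elements, and $|A|+|N(u)|\ge n-1$. So they intersect. Thus some wire leaves $u$ and none enters it, and the marking is drained.

Since $G[H]$ is connected, $\Omega_{G,H}(\beta)$ is the number of labels $A$ such that $A\cap H=N(r)\cap H$ and $A$ induces the marking $\beta$. This number does not depend on the edges of $G[H]$. For $H=K$, the only such label is $N(r)$.
\end{proof}

In particular, if $n\le 2t+3$, then Lemma~\ref{blind} gives leakage 0 on all $(t+1)$-connected graphs. This range includes every case without an honest majority.

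\section{Necessity}\label{necessity section}

A coalition that separates the network can tell on which side a message originates. Lower bounds of this kind were obtained in~\cite{bbcmm,minimal} by reductions to key agreement. We need a version that excludes constant leakage at any cost, so we give a direct proof. It uses the cut-and-paste argument behind the Gateway axiom of~\cite{nt}, in the quantitative form of the Pythagorean lemma of Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{bjks}.

\begin{theorem}\label{necessity}
Let $d\ge t$ and $n\ge t+2d+2$. No summation protocol has both error and leakage at most $1/25$ against $t$ corruptions on the class of $t$-connected graphs of minimum degree at least $d$. This remains true if only one publicly known vertex may have a nonzero input.
\end{theorem}
\begin{proof}
Split $V$ into a set $T\ni r$ of size $t$ and two cliques, left and right, each of size at least $d+1$. Pick a vertex $a$ in the left clique and a vertex $a'$ in the right one. Join each member of $T$ to all vertices of the cliques except $a$ and $a'$. The resulting graph $G$ has minimum degree at least $d$. It is $t$-connected, because deleting $t-1$ vertices leaves a member of $T$ and a neighbor of this member in each clique. Let $G'$ be obtained by exchanging $a$ and $a'$. Then $G\sim_TG'$.

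Give $a$ the input $i$ and all other vertices the input 0. Suppose that a protocol has error and leakage at most $\delta=1/25$. Summing over the messages inside the cliques, we can write the distributions of the messages at $T$ in $G$ and $G'$ as
$$
P_i=\tau L_iR\qquad\mbox{and}\qquad P_i'=\tau L'R'_i.
$$
Here the three factors come from $T$, the left clique, and the right clique. The products $P^*=\tau L'R$ and $\tau L_iR'_i$ are also probability distributions. They arise when $T$ is connected to the left programs of one graph and the right programs of the other.

Let $F(P,P')=\sum\sqrt{PP'}\le1$. The distance between $P$ and $P'$ lies between $1-F$ and $\sqrt{1-F^2}$. By the inequality of arithmetic and geometric means,
$$
F(P_i,P^*)+F(\tau L_iR_i',P_i')=\sum\tau\sqrt{L_iL'}\,(R+R_i')\ge2F(P_i,P_i')\ge2-2\delta.
$$
Hence $F(P_i,P^*)\ge1-2\delta$, and $P_i$ is within $2\sqrt\delta$ of $P^*$. Thus the distance between $P_0$ and $P_1$ is at most $4\sqrt\delta=0.8$. But correctness requires it to be at least $1-2\delta=0.92$.
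\end{proof}

\section{Sufficiency}\label{sufficiency section}

We first describe informally how flows make a scheme blind. We then define such a scheme for $2t$-connected graphs. Finally, we aggregate many canonical protocols to lower the connectivity to $t+1$.

\subsection{Network Flow Channels}

The guessing scheme is not 2-blind, because the labels in $\beta$ spell out the graph. We would like a trusted party to weigh the wires without publishing anything. The vertices could emulate such a party if each pair of them had a private channel.

Labels provide such channels, because a label is an index of summation and does not have to be computed by anyone. Let vertex $a$ pump a string into the network, let vertex $b$ drain a string, and let all other vertices conserve the flow. By Lemma~\ref{flow}, averaging over the flows inside $G[H]$ compares the two strings and leaves no trace of the edges of $G[H]$.

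The coalition can still alter the string by adding a flow of its own. We therefore use a separate flow for every small set $X$, confined to the vertices outside of $X$. One of these flows avoids the coalition. Indexing by all possible coalitions is borrowed from replicated secret sharing~\cite{isn}. The connectivity that it requires of $G[K]$, namely $2(t-1)+1$, is familiar from perfectly secure message transmission in known networks~\cite{ddwy}.

\subsection{Flooding Function}

The emulated party will evaluate the following function.

\begin{definition}
Let $A\subseteq K$, and let $O$ be a set of wires. The flood from $a\in K$ has layers $L_0=\{a\}$ and
$$
L_k=\{v\notin L_0\cup\dots\cup L_{k-1}\;:\;(u,v,k)\in O\mbox{ for some }u\in L_{k-1}\}
$$
for $1\le k\le n-1$. Let $\Phi(A,O)=1$ if the flood from every $a\in K$ has a layer that meets $A$. Otherwise, let $\Phi(A,O)=0$.
\end{definition}

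\begin{lemma}\label{dead end}
Let $v\in K\setminus A$. If no wire of $O$ leaves $v$, then $\Phi(A,O)=0$. If no wire of $O$ leaves $v$ after round $k$, then adding or deleting a wire $(u,v,k)$ does not change $\Phi(A,O)$.
\end{lemma}
\begin{proof}
For the first statement, consider the flood from $v$. For the second, consider the flood from any vertex. The wire does not affect $L_0,\dots,L_{k-1}$. If $v$ is in one of these layers, then the wire has no effect at all. Otherwise, $v$ can only be in a layer $L_j$ with $j\ge k$, and then it adds nothing to $L_{j+1}$. By induction, the sets $L_j\setminus\{v\}$ do not depend on the wire.
\end{proof}

\begin{lemma}\label{flood}
Let $H\subseteq K$ meet $A$, and let no wire of $O$ have both ends in $H$. For a connected graph $J$ on $H$, let $O_J$ be the set of all wires along the edges of $J$. Then $\Phi(A,O\cup O_J)$ does not depend on $J$. If $H=K$, then it is 1.
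\end{lemma}
\begin{proof}
Consider the flood from any vertex. Its layers, up to and including the first one that meets $H$, do not depend on $J$. If no layer meets $H$, then no layer depends on $J$. It remains to show that a flood that reaches $H$ reaches all of $H$, and hence reaches $A$.

Let $u\in H\cap L_k$. The layers $L_0,\dots,L_k$ are disjoint nonempty subsets of $K$, so $k\le n-2$. Thus $O_J$ contains the wire $(u,v,k+1)$ for every neighbor $v$ of $u$ in $J$, and $v$ belongs to some layer. The claim follows because $J$ is connected.
\end{proof}

\subsection{Flow Scheme}

We use the theorem of Ben-Or, Goldwasser, and Wigderson~\cite{bgw}, proved in full by Asharov and Lindell~\cite{al}. The broadcast channel assumed there can be replaced by the protocol of Garay and Moses~\cite{gm}.

\begin{fact}\label{bgw}
Let a Boolean circuit $f$ take inputs from more than $3s$ parties, every two of which have a private channel. There is a synchronous protocol, of communication polynomial in the number of parties and the size of $f$, with the following property. For each set $S$ of at most $s$ parties and each strategy of $S$, there is a randomized simulator that chooses inputs $z$ for $S$ without seeing the other inputs $\xi$, then receives $f(\xi,z)$, and then produces a view. The real view of $S$, jointly with the outputs of the other parties, is distributed exactly as the simulated view, jointly with the output $f(\xi,z)$ at each of the other parties.
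\end{fact}

Assume that $n-1>3(t-1)$, and apply Fact~\ref{bgw} to the parties $K$ with $s=t-1$. The input of party $u$ is a bit $e_u$ and a set $O_u$ of wires with an end at $u$. The function is
$$
f=\Phi(\{u:e_u=1\},O),\qquad\mbox{where }O=\{(u,v,k):(u,v,k)\in O_u\cap O_v\}.
$$
After padding, everything that party $a$ sends to party $b$ is a string of length $\ell=n^{O(1)}$, with fixed positions for each round. A {\em local transcript} $\mu_u$ specifies such a string $\mu_u(a,b)$ for each ordered pair of distinct parties with $u\in\{a,b\}$. For the other pairs, we set $\mu_u(a,b)=0$. Let $p_u(\mu_u,O_u)$ be the probability that party $u$ sends the outgoing strings of $\mu_u$ {\em and outputs 1}, when it is given the incoming strings of $\mu_u$ and has inputs $e_u=[u\in N(r)]$ and $O_u$.

A {\em pipe} is a triple $\pi=(a,b,X)$, where $a,b\in K$ are distinct, $X\subseteq K\setminus\{a,b\}$, and $|X|\le t-1$. A label in $\Lambda_{uv}$ specifies a string $\varphi_\pi(uv)\in\{0,1\}^\ell$ for each pipe with $u,v\notin X$. A marking at $u$ {\em carries} $\mu_u$ if
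\begin{equation}\label{conservation}
\sum_{v\in N(u)\setminus(X\cup\{r\})}\varphi_\pi(uv)=\mu_u(a,b)
\quad\mbox{for each pipe }\pi=(a,b,X)\mbox{ with }u\notin X.
\end{equation}

\begin{definition}
In the flow scheme, the weight of a marking $\lambda$ at $u$ is
$$
w_u(\lambda)=\frac{[\lambda\mbox{ is drained}]}{\prod_{v\in N(u)\cap K,\,v>u}|\Lambda_{uv}|}
\sum_{O_u\subseteq W_u}(-1)^{|W_u\setminus O_u|}\sum_{\mu_u}[\lambda\mbox{ carries }\mu_u]\;p_u(\mu_u,O_u).
$$
\end{definition}

\begin{lemma}\label{flow blind}
On the class of $2t$-connected graphs, the flow scheme is $t$-blind, and $\Omega_{G,K}=c_0$, where $c_0=\prod_{(a,b,X)}2^{-\ell(|K\setminus X|-1)}$.
\end{lemma}
\begin{proof}
Fix $T\ni r$ with $|T|\le t$, let $S=T\setminus\{r\}$, and fix $\beta$. Call a quantity {\em visible} if it is determined by $T$, the neighborhoods of $T$, and $\beta$. We need to show that $\Omega_{G,H}(\beta)$ is visible. It is a sum over the labels and the wires on the edges of $G[H]$, and over $O_u$ and $\mu_u$ for $u\in H$. We evaluate it in four steps.

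\medskip\noindent{\em Step I: labels.}
Fix the wires and all $O_u$ and $\mu_u$. The factors $1/|\Lambda_{uv}|$ of the edges between $H$ and $S$ are visible. Those of the edges of $G[H]$ turn the sum over labels into an average, in which different pipes are independent.

Consider a pipe $\pi=(a,b,X)$. Since $|T\cup X|\le2t-1$, graph $G[H\setminus X]$ is connected. Let $\partial_\pi$ be the sum of $\varphi_\pi$ over the edges between $H\setminus X$ and $S\setminus X$. This string is visible. By Lemma~\ref{flow}, equations~(\ref{conservation}) for this pipe hold at all vertices of $H\setminus X$ with probability
$$
2^{-\ell(|H\setminus X|-1)}\Big[\sum_{u\in H\cap\{a,b\}}\mu_u(a,b)=\partial_\pi\Big].
$$
The sum in the brackets does not depend on $X$. So $\Omega_{G,H}(\beta)=0$ unless $\partial_{(a,b,X)}$ has the same value $\partial_{ab}$ for all $X$, and $\partial_{ab}=0$ for $a,b\in S$. These conditions are visible, so we may assume that they hold.

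If $a,b\in H$, then $(a,b,S)$ is a pipe, and the sum defining $\partial_{(a,b,S)}$ is empty. In this case the brackets say that $\mu_a(a,b)=\mu_b(a,b)$. If exactly one of $a$ and $b$ is in $H$, then they say that its string is $\partial_{ab}$.

\medskip\noindent{\em Step II: local transcripts.}
Sum $\prod_{u\in H}p_u(\mu_u,O_u)$ over the local transcripts that satisfy these conditions. Consider the protocol of Fact~\ref{bgw} against the strategy in which each $a\in S$ sends the fixed string $\partial_{ab}$ to each $b\in H$. Our sum is the probability that each $a\in H$ sends $\partial_{ab}$ to each $b\in S$ and outputs 1. By Fact~\ref{bgw}, it equals
$$
\sum_z q(z)\,f\big((e_u,O_u)_{u\in H},z\big).
$$
Here $q(z)$ is the probability that the simulator chooses $z$ and, when given the answer 1, produces these strings. It is visible. Therefore, for a visible number $c$,
\begin{equation}\label{after two}
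\Omega_{G,H}(\beta)=c\sum_zq(z)\sum_{W}\ \prod_{u\in H}[\mbox{drained at }u]
\sum_{(O_u)}(-1)^{\sum_{u\in H}|W_u\setminus O_u|}f,
\end{equation}
where $W$ ranges over the sets of wires along the edges of $G[H]$, and $O_u\subseteq W_u$ for $u\in H$.

\medskip\noindent{\em Step III: draining.}
Suppose that the marking at some $v\in H$ is not drained. Then $e_v=0$. We show that the innermost sum in~(\ref{after two}) is zero. If no wire of $W_v$ leaves $v$, then $f=0$ in every term, by Lemma~\ref{dead end}. Otherwise, $W_v$ contains a wire $(u,v,k)$ such that no wire of $W_v$ leaves $v$ after round $k$. Adding this wire to $O_v$ or deleting it changes the sign of the term. By Lemma~\ref{dead end}, it does not change $f$. So the terms cancel in pairs. Hence the brackets in~(\ref{after two}) can be removed.

\medskip\noindent{\em Step IV: wires.}
Consider a wire $\omega$ along an edge $uv$ of $G[H]$, and fix all choices concerning other wires. There are five possibilities. Either $\omega\notin W$, with sign $+$, or $\omega\in W$ and it belongs to neither of $O_u$ and $O_v$, to $O_u$ only, to $O_v$ only, or to both, with signs $+,-,-,+$. Function $f$ depends on these choices only through $O$, and $\omega\in O$ only in the last case. So the first four terms cancel.

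After doing this for each $\omega$, we are left with the terms in which $O$ contains all wires along the edges of $G[H]$. The remaining sums range over $z$ and over the wires of $\beta$ included in the sets $O_u$. Their ranges and coefficients are visible. Set $H$ contains a neighbor of $r$, because $|N(r)|\ge2t>|S|$. Thus, by Lemma~\ref{flood}, the value of $f$ in each remaining term is visible. This proves blindness.

If $T=\{r\}$, then $c=c_0$ and a single term remains, with $q=1$. In this term $f=1$, again by Lemma~\ref{flood}.
\end{proof}

\begin{theorem}[perfect privacy]\label{perfect}
For all $n$, $t$, and $\kappa$, the class of $2t$-connected graphs on $V$ has a summation protocol with leakage $0$ and error $2^{-\kappa}$ against $t$ corruptions. It takes $n+1$ rounds and $\kappa\,2^{n^{t+O(1)}}$ bits.
\end{theorem}
\begin{proof}
If $n\le4t+1$, then the minimum degree is at least $(n-1)/2$, and we apply Lemma~\ref{blind} to Example~\ref{dense}, with $m\le n$ and $B\le2^n$. Otherwise, divide the weights of one vertex in the flow scheme by $c_0$. By Lemma~\ref{flow blind}, the scheme becomes normalized and stays $t$-blind. There are at most $n^{t+1}$ pipes, so $m=n^{t+O(1)}$. The number of markings at a vertex, the number of terms in a weight, and $1/c_0$ are all at most $2^{n^{t+O(1)}}$. Hence so is $B$, and Lemma~\ref{blind} applies.
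\end{proof}

\subsection{Aggregated Protocol}

We now turn to $(t+1)$-connected graphs of minimum degree at least $2t-1$. Here $G[H\setminus X]$ may be disconnected, so we return to the guessing scheme and dilute its leakage.

Informally, a neighbor of $r$ secretly picks one of two copies of a protocol, spoils the other, and passes on the result of the copy it picked. This keeps the bias $\gamma$. If the neighbor is honest, then the squared leakage is halved. If it is corrupted, then the squared leakage is roughly doubled. A coalition containing $r$ holds a minority of any $2t-1$ neighbors of $r$, so the leakage decays when they take turns. If $r$ is honest, then it masks its own input, and only a second-order leakage remains.

In this subsection $n\ge4t$, number $\varepsilon$ is sufficiently small, and the constants in $O(\cdot)$ depend only on $n$. Let
$$
k=2t-1,\qquad M=\lceil(2t-\tfrac32)\log_2(1/\varepsilon)\rceil,\qquad D=kM.
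$$
A {\em committee} is a set $C\subseteq K$ of size $k$. Fix one, and let $c_1,\dots,c_D$ list its members cyclically $M$ times.

\begin{definition}
Each vertex $u$ starts protocol $\mathcal A_j$ in a state $\sigma_u\in\{0,1,*\}$, and $r$ ends it with a result $y$.
\begin{enumerate}
\item Protocol $\mathcal A_0$ is the canonical protocol of the guessing scheme. A vertex in state $*$ uses a fresh random input. Any other vertex uses its state as the input.
\item In protocol $\mathcal A_j$, where $j>0$, vertex $c_j$ picks random bits $i$ and $p$. Two copies of $\mathcal A_{j-1}$, numbered 0 and 1, are run with independent coins, with results $y_0$ and $y_1$. Vertex $c_j$ has state $\sigma_{c_j}+p$ in copy $i$, where $*+p=*$, and state $*$ in the other copy. All other vertices keep their states in both copies. If $c_j\in N(r)$, then $r$ sends $y_0$ and $y_1$ to $c_j$, which returns $y=y_i+p$. Otherwise, $r$ picks $y$ at random.
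\end{enumerate}
\end{definition}

\begin{lemma}\label{result}
If no state is $*$ and $c_1,\dots,c_j\in N(r)$, then the result of $\mathcal A_j$ satisfies $\E(-1)^{y+\sum_u\sigma_u}=\gamma$. In all other cases, $y$ is uniform.
\end{lemma}
\begin{proof}
For $j=0$, use~(\ref{bias}). For $j>0$, the case $c_j\notin N(r)$ is immediate. Otherwise, copy $i$ has a state $*$ if and only if $\mathcal A_j$ does. If there is none, then the sum of the states in this copy is $p+\sum_u\sigma_u$. Since $y=y_i+p$, the statement follows by induction.
\end{proof}

Fix $T$ with $|T|\le t$. The record of $\mathcal A_0$ is the record from Section~\ref{scheme section} together with the inputs used by $T$. The record of $\mathcal A_j$ consists of the records $\rho_0$ and $\rho_1$ of the two copies, the result $y$, and, if $c_j\in T$, the bits $i$ and $p$. Together with the neighborhoods of $T$, it determines all messages seen by $T$.

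Let $Q_0$ be the reference distribution $Q$, with the inputs of $T$ chosen according to their states. Under $Q_j$, the members of $T$ choose their states for the two copies as prescribed. Given these states, the records $\rho_0$ and $\rho_1$ are drawn independently from $Q_{j-1}$. The result is $y_i+p$ if $c_j\in T\cap N(r)$, and a fresh uniform bit otherwise. Thus $Q_j$ depends only on the states and neighborhoods of $T$.

\begin{lemma}\label{recursion}
If some honest vertex has state $*$, then the record of $\mathcal A_j$ has distribution $Q_j$. If none does and $C\setminus T\subseteq N(r)$, then the record has a density $f_{j,\sigma}$ with respect to $Q_j$ that depends on the honest states only through their sum $\sigma$. For $j>0$,
\begin{equation}\label{recurrence}
f_{j,\sigma}=
\begin{cases}
f_{j-1,\sigma}(\rho_0)\,f_{j-1,\sigma}(\rho_1), & \mbox{if }c_j\in T,\\[1mm]
\frac12\big(f_{j-1,\sigma+y+y_0}(\rho_0)+f_{j-1,\sigma+y+y_1}(\rho_1)\big), & \mbox{if }c_j\notin T,
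\end{cases}
\end{equation}
where each density is taken for the states of $T$ in its own copy.
\end{lemma}
\begin{proof}
For $j=0$, both statements follow from Lemma~\ref{density}. Let $j>0$. An honest state $*$ is inherited by both copies. By induction, their records have the reference distribution for all $i$ and $p$. If $c_j$ is honest, then they are independent of $p$, so $y$ is a fresh uniform bit. If $c_j\in T$, then $y$ is obtained as under $Q_j$.

Suppose now that no honest state is $*$. If $c_j\in T$, then the two copies are independent given $i$ and $p$, and both have honest sum $\sigma$. If $c_j\notin T$, then, given $i$ and $p$, copy $i$ has density $f_{j-1,\sigma+p}$ and the other copy has density 1. Each pair $(i,p)$ has probability $1/4$, the record forces $p=y+y_i$, and each value of $y$ has probability $1/2$ under $Q_j$. This gives~(\ref{recurrence}).
\end{proof}

Let $\|\cdot\|$ be the norm of $L^2(Q_j)$, and define
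$$
\nu_j=\max\|f_{j,\sigma}-1\|^2,\quad
\alpha_j=\max\|\tfrac12(f_{j,0}+f_{j,1})-1\|^2,\quad
\Delta_j=\max\|f_{j,\sigma}-f'_{j,\sigma}\|^2.
$$
The maxima are over $\sigma$, the states of $T$, and the graphs in our class with $C\setminus T\subseteq N(r)$. In the last one, $f$ and $f'$ belong to two such graphs $G\sim_TG'$. We use $\Delta_j$ only when $r\in T$. Let $\theta_j=2$ if $c_j\in T$, and $\theta_j=1/2$ otherwise.

\begin{lemma}\label{one step}
For $1\le j\le D$, writing $\nu,\alpha,\Delta$ for $\nu_{j-1},\alpha_{j-1},\Delta_{j-1}$,
$$
\nu_j\le\theta_j(1+\nu)\nu+\gamma^2,\qquad
\alpha_j\le\theta_j\alpha+\nu^2,\qquad
\Delta_j\le\theta_j(1+2\nu)\Delta.
$$
\end{lemma}
\begin{proof}
Let $h_\sigma=f_{j-1,\sigma}-1$ and $\bar h=(h_0+h_1)/2$. These functions have mean zero under $Q_{j-1}$.

\medskip\noindent{\em Case I:} $c_j\in T$. Condition on $i$ and $p$, so that $\rho_0$ and $\rho_1$ are independent. By~(\ref{recurrence}), $1+\nu_j\le(1+\nu)^2$, which gives the first bound. Next,
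$$
\tfrac12(f_{j,0}+f_{j,1})-1=\bar h(\rho_0)+\bar h(\rho_1)+\tfrac12\sum_\sigma h_\sigma(\rho_0)h_\sigma(\rho_1).
$$
The three summands are orthogonal, and the last has norm at most $\nu$. This gives the second bound.

For the third, let $F_0,F_1$ be the two factors in~(\ref{recurrence}) for $G$, and let $F_0',F_1'$ be those for $G'$. Then
$$
F_0F_1-F_0'F_1'=(F_0-F_0')F_1+F_0'(F_1-F_1').
$$
Each summand has squared norm at most $(1+\nu)\Delta$. Their inner product is
$\langle F_0-F_0',F_0'-1\rangle\langle F_1-1,F_1-F_1'\rangle$,
which is at most $\nu\Delta$ by the Cauchy--Schwarz inequality. So $\Delta_j\le2(1+2\nu)\Delta$.

\medskip\noindent{\em Case II:} $c_j\notin T$. Under $Q_j$, records $\rho_0$ and $\rho_1$ are independent and identically distributed, and $y$ is an independent uniform bit. By~(\ref{recurrence}),
$\frac12(f_{j,0}+f_{j,1})-1=\frac12(\bar h(\rho_0)+\bar h(\rho_1))$. Hence $\alpha_j\le\alpha/2$.

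For a bit $b$, let $g_b(\rho)=h_{b+y(\rho)}(\rho)$, where $y(\rho)$ is the result in record $\rho$. At each $\rho$, the pair $(g_0,g_1)$ is a permutation of $(h_0,h_1)$. So $\|g_0\|^2+\|g_1\|^2\le2\nu$. Since $f_{j,\sigma}-1=\frac12(g_{\sigma+y}(\rho_0)+g_{\sigma+y}(\rho_1))$,
\begin{equation}\label{halving}
\|f_{j,\sigma}-1\|^2=\tfrac14\sum_{b}\big(\|g_b\|^2+(\E g_b)^2\big).
\end{equation}
Here $\E g_b=\Pr_b[y(\rho)=0]+\Pr_{b+1}[y(\rho)=1]-1$, where $\Pr_\sigma$ refers to a real execution of $\mathcal A_{j-1}$ with honest sum $\sigma$. By Lemma~\ref{result}, this number is $0$ or $\pm\gamma$. Hence $\nu_j\le\nu/2+\gamma^2/2$.

By the same lemma, $\E g_b$ is determined by $b$, the states of $T$, and $N(r)$. So if $r\in T$, then it is the same for $G$ and $G'$. Repeat computation~(\ref{halving}) with $g_b-g_b'$ in place of $g_b$. The means now vanish, and we obtain $\Delta_j\le\Delta/2$.
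\end{proof}

\begin{lemma}\label{all steps}
$\alpha_D=O(\varepsilon\gamma^2)$. If $r\in T$, then $\nu_D=O(\gamma^2)$ and $\Delta_D=O(\sqrt\varepsilon\,\gamma^2)$.
\end{lemma}
\begin{proof}
The product of $k$ consecutive numbers $\theta_j$ is $2^{2|T\cap C|-k}\le2$. So $\theta_{i+1}\cdots\theta_j=O(2^{(j-i)/k})$. By Lemma~\ref{density}, $\alpha_0=0$ and $\nu_0=O(\varepsilon^{2(n-1-t)})$. Also, $\gamma^2\le\varepsilon^{2(n-1-t)}$.

Suppose that $\nu_0,\dots,\nu_{j-1}\le1/D$. Then $\prod_{i<j}(1+2\nu_i)\le e^2$, and iterating Lemma~\ref{one step} gives
\begin{equation}\label{nu bound}
\nu_j=O\big(2^{j/k}\varepsilon^{2(n-1-t)}\big).
\end{equation}
As $j/k\le M$, this is $O(\varepsilon^{2n-4t-1/2})$. For small $\varepsilon$ it is less than $1/D$, because $D=O(\log(1/\varepsilon))$. By induction, $\nu_j\le1/D$ and~(\ref{nu bound}) hold for all $j\le D$. Consequently,
$$
\alpha_D=O\Big(\sum_{j\le D}2^{(D-j)/k}\,4^{j/k}\varepsilon^{4(n-1-t)}\Big)
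=O\big(4^M\varepsilon^{4(n-1-t)}\big)=O(\varepsilon^{4n-8t-1}).
$$
Since $n\ge4t$, the exponent is at least $2n-1$. This proves the first statement, as $\varepsilon^{2n-1}=\varepsilon\gamma^2$.

Let $r\in T$. Then $|T\cap C|\le t-1$, and so $\theta_{i+1}\cdots\theta_j=O(2^{-(j-i)/k})$. By Lemma~\ref{density}, both $\nu_0$ and $\Delta_0$ are $O(\varepsilon^{2(n-t)})$. Iterating Lemma~\ref{one step} gives
$$
\nu_D=O(2^{-M}\varepsilon^{2(n-t)}+\gamma^2)\qquad\mbox{and}\qquad\Delta_D=O(2^{-M}\varepsilon^{2(n-t)}).
$$
Finally, $2^{-M}\varepsilon^{2(n-t)}\le\varepsilon^{2n-3/2}=\sqrt\varepsilon\,\gamma^2$.
\end{proof}

\begin{theorem}[optimal connectivity]\label{statistical}
For all $n$ and $t$ and all $0<\delta\le1/2$, the class of $(t+1)$-connected graphs on $V$ of minimum degree at least $2t-1$ has a summation protocol with error and leakage at most $\delta$ against $t$ corruptions. For fixed $n$, its communication is polynomial in $1/\delta$.
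\end{theorem}
\begin{proof}
If $n\le4t-1$, then $2t-1\ge(n-1)/2$, and we use Example~\ref{dense} and Lemma~\ref{blind}. Let $n\ge4t$. Put $\kappa=2\ln(1/\delta)$, and let $R$ be a power of two such that $\kappa\le R\gamma^2<2\kappa$.

A {\em trial} for a committee $C$ is an execution of $\mathcal A_D$ with the following states. Vertex $r$ has state $x_r+p_r$, where $p_r$ is a fresh random bit. The members of $C\setminus N(r)$ have state $*$. Every other vertex has its input as its state. The {\em outcome} of the trial is $y+p_r$.

The protocol runs $R$ independent trials for {\em every} committee. Vertex $r$ takes the first committee contained in $N(r)$, which exists by the degree condition, and outputs the majority of its outcomes. By Lemma~\ref{result} and Hoeffding's inequality, the error is at most $e^{-R\gamma^2/2}\le\delta$.

To bound the leakage, fix $T$ and $C$. If $C\setminus T\not\subseteq N(r)$, then by Lemma~\ref{recursion} the records of the trials for $C$ have the reference distribution. Below we use the fact that the distance between two distributions is at most the $L^2$ distance between their densities.

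\medskip\noindent{\em Case I:} $r\notin T$. Suppose that $C\setminus T\subseteq N(r)$. Bit $p_r$ makes the honest sum uniform, independently in each trial. So one trial has density $\frac12(f_{D,0}+f_{D,1})$. By Lemma~\ref{all steps}, the squared $L^2$ distance between 1 and the density of $R$ trials is at most
$$
(1+\alpha_D)^R-1\le e^{O(\kappa\varepsilon)}-1.
$$
Thus, for every graph in the class, the records are this close to a distribution that depends only on the inputs and neighborhoods of $T$.

\medskip\noindent{\em Case II:} $r\in T$. The two instances in Definition~\ref{privacy} have the same $N(r)$ and the same $x(H)$. So we may assume that $C\setminus T\subseteq N(r)$ in both. Condition on the bits $p_r$. The density of $2^l$ trials has squared norm at most $(1+\nu_D)^{2^l}$. By the computation in Case I of Lemma~\ref{one step} and the inequality $1+2\nu\le(1+\nu)^2$, going from $2^l$ trials to $2^{l+1}$ multiplies the bound on the squared distance between the two densities by at most $2(1+\nu_D)^{2^{l+1}}$. By Lemma~\ref{all steps}, the squared distance for $R$ trials is at most
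$$
R\,\Delta_D\,(1+\nu_D)^{2R}\le\sqrt\varepsilon\,e^{O(\kappa)}.
$$

There are fewer than $2^n$ committees, and their trials are independent. So in both cases the leakage is at most $\varepsilon^{1/4}e^{O(\kappa)}$. This is at most $\delta$ for some $\varepsilon=\delta^{O(1)}$. The number of bits sent is $O(R\,2^D)=\varepsilon^{-O(1)}$.
\end{proof}

\subsection{Broadcast and General Computation}

To broadcast a bit, run a summation protocol once for each receiver, with all inputs other than the sender's equal to 0. The error and the leakage grow by a factor of at most $n$. In particular, leakage 0 is preserved.

More generally, suppose that each vertex is to learn a prescribed function of all inputs and neighborhoods, with inputs from a finite set. Define error and leakage as in Definition~\ref{privacy}, comparing instances in which the members of $T$ have the same neighborhoods, inputs, and prescribed outputs.

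\begin{corollary}\label{general}
Let $n>2t$ and $0<\delta\le1/2$. On the classes in Theorems~\ref{perfect} and~\ref{statistical}, every such task has a protocol with error and leakage at most $\delta$ against $t$ corruptions. For a fixed task and fixed $n$, the communication is $O(\log(1/\delta))$ on the first class and polynomial in $1/\delta$ on the second.
\end{corollary}
\begin{proof}
Since $n>2t$, the task has a perfectly correct and perfectly private protocol against $t$ semi-honest parties on the complete network~\cite{bgw,al}. Let it send $L$ bits. Replace the transmission of a bit from $a$ to $b$ by a summation with receiver $b$, in which $a$ inputs the bit and all others input 0. Give each summation error and leakage at most $\delta/(4L)$. The total error is then at most $\delta$.

Fix a graph $G_0$ in the class with $G_0\sim_TG$, chosen using only the neighborhoods of $T$. One at a time, replace each summation by correct delivery of the bit, together with a view of $T$ sampled on $G_0$. The sample uses the true bit if $a\in T$ or $b\in T$, and 0 otherwise. Each replacement changes the distribution by at most $\delta/(2L)$. After all replacements, the view of $T$ is a randomized function of its view on the complete network. Hence it has the same distribution in any two instances being compared, and each real view is within $\delta/2$ of it.
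\end{proof}

Every $2t$-connected graph has $n>2t$. Thus $2t$-connectivity alone suffices for general topology-hiding computation.

\section{Conclusion}\label{conclusion section}

Connectivity linear in $t$ is enough to hide a network from $t$ colluding agents without any cryptographic assumption. Connectivity $2t$ gives perfect privacy for summation and broadcast. For arbitrarily small leakage, the threshold is exactly $t+1$ once the minimum degree is at least $2t-1$.

For $t\ge3$ and $n>2t+3$, we do not know whether the degree condition can be dropped. We also do not know whether connectivity below $2t$ permits leakage 0 for all $n$, or at least a cost polynomial in $\log(1/\delta)$. Two further directions are to hide the set of vertices as well as the edges, and to make the communication polynomial in $n$.

\end{document}
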